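\documentclass[twoside,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theo}[propo]{Theorem}
\theoremstyle{definition}
\newtheorem{examp}[propo]{Example}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}

\title{Upper bounds for the ratio of eigenvalue multiplicities\\
of semisimple elements in irreducible representations\\ of simple algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $s$ be a non-central semisimple element of a simple algebraic group of rank $n$. We prove that, in a non-trivial irreducible representation, the largest eigenvalue multiplicity of $s$ is at most $n+1$ times the second largest, with explicit exceptions built from the natural modules of orthogonal and symplectic groups. This was known when the second multiplicity equals $1$. For regular elements we refine the constant type by type, and for almost cyclic elements of $SL_{n+1}$ we find the exact bound on every restricted module with one-dimensional weight spaces.
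\end{abstract}

\section{Introduction}

Let $G$ be a simple algebraic group of rank $n$ over an algebraically closed field $F$ of characteristic $p\geq 0$. This paper asks by how much one eigenspace of a semisimple element $s\in G$ on a rational irreducible $G$-module $V$ can exceed all the others. List the eigenvalue multiplicities of $s$ on $V$ in non-increasing order, and let $m_s(V)$ and $m'_s(V)$ be the first two terms. Both exist if $s$ is non-central and $V$ is non-trivial. One then calls $s$ {\it almost cyclic} on $V$ if $m'_s(V)=1$.

Testerman and Zalesski \cite{TZ21} showed that an almost cyclic element forces all non-zero weights of $V$ to have multiplicity $1$, and that it is regular unless $V$ is essentially the natural module of a classical group. The modules concerned are listed in \cite{TZ2}, and the regular elements are studied in \cite{TZ22}. Working through this list, Zalesski \cite[Theorem 1.1]{Z} proved that $m_s(V)\leq n+1$ if $s$ is regular and almost cyclic. This is the closest earlier result. For arbitrary elements, the bounds known to us compare $m_s(V)$ with $\dim V$; see \cite{GS,Re}.

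Our main result removes both hypotheses from Zalesski's theorem.

\begin{theo}\label{main}
Let $s\in G$ be a non-central semisimple element and $V$ a non-trivial irreducible $G$-module. Then
$$m_s(V)\leq (n+1)\,m'_s(V),$$
unless $G$ is of type $B_n$, $C_n$ or $D_n$, the module $V$ is a tensor product of Frobenius twists of a natural module $E$, and $1$ or $-1$ is an eigenvalue of $s$ on $E$ of multiplicity $r>n+1$. In that case $s$ is not regular and $m_s(V)\leq r\,m'_s(V)$.
\end{theo}

The constants $n+1$ and $r$ are both attained (Example \ref{ex}). For regular elements the constant can be made more precise.

\begin{theo}\label{reg}
Let $s\in G$ be a regular semisimple element and $V$ a non-trivial irreducible $G$-module. Then $m_s(V)\leq c\,m'_s(V)$, where

$(1)$ $c=n+1$ if $G=A_1$, or $G=A_n$ and $p>0$, or $G=G_2$ and $p=2$;

$(2)$ $c=n+\frac12$ if $G=B_n$ and $p>2$;

$(3)$ $c=n$ in all other cases.

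\noindent If $n\geq2$ and $V$ is $p$-restricted, then $m_s(V)\leq n\,m'_s(V)$. The constant $c$ is attained for every pair $(G,p)$, except possibly $(E_6,3)$, $(E_7,2)$ and $(F_4,2)$.
\end{theo}

We have not found the best constant for these three pairs. By Steinberg's restriction theorem, the bounds in both theorems also hold for irreducible $F$-representations of finite groups of Lie type in defining characteristic.

After Proposition 4.27 of \cite{Z}, Zalesski notes that no sharp bound is known for almost cyclic elements on the $p$-restricted modules of $A_n$ other than the adjoint one, and suggests that only the adjoint module allows $m_s(V)=n$. We settle both points. Let $G=SL_N(F)$, where $N=n+1$. Denote by $V(q,d)$ the irreducible module with weights
$$c_1\ep_1+\cdots+c_N\ep_N,\qquad 0\leq c_i\leq q,\quad c_1+\cdots+c_N=d,$$
each of multiplicity $1$, in the following three cases: $q=1$ (exterior powers); $q=d$ with $d<p$ or $p=0$ (symmetric powers); $q=p-1$ (truncated symmetric powers). Up to duality, every non-trivial $p$-restricted irreducible module with one-dimensional weight spaces is some $V(q,d)$ with $q\leq d\leq Nq/2$; see \cite{TZ2} or \cite[Table 2]{Z}.

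\begin{theo}\label{exact}
Let $V=V(q,d)$ with $d\geq2$ and $q\leq d\leq Nq/2$, and put $k=\lceil d/q\rceil$. The maximum of $m_s(V)$, over the regular semisimple elements $s$ that are almost cyclic on $V$, equals $\max\{2,M\}$, where

$(1)$ $M=\lfloor (N+2)/(k+1)\rfloor$ if $q>1$ and $q$ divides $d$;

$(2)$ $M=\min\{\lfloor N/2\rfloor,\lfloor (N+4)/3\rfloor\}$ if $q>2$ and $d=2q-2$;

$(3)$ $M=\lfloor N/k\rfloor$ in all other cases.
\end{theo}

\begin{corol}\label{cor}
Let $G=A_n$, $n\geq2$, and let $V$ be a non-trivial $p$-restricted irreducible module with highest weight other than $\om_1+\om_n$. If $s$ is regular and almost cyclic on $V$, then $m_s(V)\leq (n+3)/2$. In particular, $m_s(V)<n$ for $n\geq4$.
\end{corol}

The upper bounds of Theorem \ref{exact} for $V(1,d)$ and $V(2,2)$ were obtained in \cite[Lemmas 4.23, 4.28]{Z}, and the values for $d=2$ are realized in \cite[Example 4.29]{Z}, with a parity condition on $N$.

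The proof of Theorem \ref{main} does not use the list in \cite{TZ2}. We embed an eigenspace into a sum of other eigenspaces by means of root operators. Shifting weights by roots is the idea behind \cite[Lemma 3.15 and Theorem 4.2]{Z}, and bounding a subspace by a generating set of the group is familiar from \cite{GS}. For orthogonal and symplectic groups we also need an estimate for Hilbert functions. It combines Macaulay's monomial bases with Sperner's double counting, in the spirit of Green's restriction theorem \cite{Gr}.

\section{Notation}

We may and do assume that $G$ is simply connected and that $s$ is a non-central element of a fixed maximal torus $T$. We write $\Phi$ for the root system, $\Pi=\{\al_1,\dots,\al_n\}$ for a base, $R=\ZZ\Phi$ for the root lattice, $W$ for the Weyl group and $h$ for the Coxeter number. The fundamental weights $\om_i$ and the vectors $\ep_i$ are as in \cite{Bo}. The irreducible module of highest weight $\om$ is $V_\om$. If $p=0$, every irreducible module counts as $p$-restricted.

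We take $n\geq2$ for $B_n$, $n\geq3$ for $C_n$ and $n\geq4$ for $D_n$. For these groups the {\it natural module} is $E=V_{\om_1}$; for $D_4$ its images under graph automorphisms are also called natural. We say that $p$ is {\it small} if $p=2$ and $G$ has two root lengths, or $p=3$ and $G=G_2$.

The $\mu$-weight space of $V$ is $V[\mu]$, and $m(\mu)=\dim V[\mu]$. For an $s$-stable space $U$ and $e\in F^\times$, let $d_U(e)$ be the multiplicity of $e$ as an eigenvalue of $s$ on $U$. Let $x_\al$, $\al\in\Phi$, be the Chevalley root vectors in the Lie algebra $L(G)$. For $X\subseteq\Phi$, let $V^X$ be the common kernel on $V$ of the $x_\al$ with $\al\in X$.

A root $\al$ is {\it active} if $\al(s)\neq1$. Thus $s$ is regular if and only if all roots are active. Let $\Psi\subseteq\Phi$ be a subsystem of rank $l$. An {\it active circuit} of $\Psi$ is a set of $l+1$ active roots of $\Psi$ which generate $\ZZ\Psi$ and satisfy an integer linear relation with all coefficients non-zero.

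A module $V$ is {\it $c$-balanced} if there are finitely many $\zeta_i\in F^\times\setminus\{1\}$ and real numbers $w_i\geq0$ with $\sum w_i\leq c$ such that
$$d_V(e)\leq\sum_i w_i\,d_V(e\zeta_i)\qquad\text{for all } e\in F^\times.$$

\section{Preliminaries}

We use the following results of Steinberg, Curtis and Premet.

\begin{theo}\label{known}
$(1)$ {\rm \cite{St}} Every irreducible $G$-module is a tensor product of Frobenius twists of $p$-restricted irreducible modules.

$(2)$ {\rm \cite{Cu}} A $p$-restricted irreducible module is irreducible for $L(G)$.

$(3)$ {\rm \cite{Pr}} If $p$ is not small and $\om$ is $p$-restricted, then the weights of $V_\om$ are the $W$-conjugates of the dominant weights $\mu\preceq\om$.

$(4)$ {\rm \cite[\S11]{St}, see also \cite[\S1]{GG}} Let $p$ be small and $(G,p)\neq(G_2,2)$. Call a $p$-restricted irreducible module {\rm short} if its highest weight is orthogonal to the long simple roots. There is a bijective isogeny from $G$ onto the simply connected group $G^*$ with the dual root system, and each $p$-restricted irreducible $G$-module is the tensor product of a short $G$-module and the pull-back of a short $G^*$-module. A short module remains irreducible for the subgroup generated by the short root subgroups.
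\end{theo}

\begin{lemma}\label{bal}
Let $V$ be $c$-balanced. Then $m_s(V)\leq c\,m'_s(V)$. Moreover, the Frobenius twists of $V$ are $c$-balanced, and so is $V\otimes U$ for every module $U$.
\end{lemma}

\begin{proof}
If $d_V(e)=m_s(V)$, then $d_V(e\zeta_i)\leq m'_s(V)$ for all $i$, which gives the first claim. The second holds because $x\mapsto x^p$ is an automorphism of $F^\times$. The third follows from $d_{V\otimes U}(e)=\sum_f d_U(f)\,d_V(ef^{-1})$.
\end{proof}

\begin{lemma}\label{ker}
Let $p$ be not small, let $V=V_\om$ be non-trivial and $p$-restricted, and let $X\subseteq\Phi$.

$(1)$ For every weight $\mu$ of $T$ and every $e\in F^\times$,
$$m(\mu)\leq\dim V^X[\mu]+\sum_{\al\in X}m(\mu+\al),\qquad d_V(e)\leq d_{V^X}(e)+\sum_{\al\in X}d_V(e\al(s)).$$

$(2)$ If a root $\gamma$ is a sum of elements of $X$, repetitions allowed, then $x_\gamma V^X=0$.

$(3)$ Let $\xi\in\mathbb R\Phi$ and $X=\{\al:(\al,\xi)>0\}$. Then $V^X$ is the sum of the weight spaces $V[\mu]$ with $(\mu,\xi)$ maximal. In particular, $V^\Pi=V[\om]$ and $V^\Phi=0$.

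$(4)$ If a subsystem $\Psi$ of rank $l$ has an active circuit, then $V^\Psi=V^X$ for some set $X$ of $l+1$ active roots.
\end{lemma}

\begin{proof}
(1) Consider the map $v\mapsto(x_\al v)_{\al\in X}$.

(2) Use induction on the number of summands. Some summand $\be$ has $(\gamma,\be)>0$, so $\gamma=\be$ or $\gamma-\be$ is a root. In the second case $[x_\be,x_{\gamma-\be}]$ is a non-zero multiple of $x_\gamma$, since $p$ is not small.

(3) The weight spaces in question clearly lie in $V^X$. Choose a base for which $\xi$ is dominant, and let $v$ be a lowest weight vector of $V^*$. By Theorem \ref{known}(2) and the Poincar\'e--Birkhoff--Witt theorem, $V^*$ is spanned by products $x_{\be_1}\cdots x_{\be_j}v$ with all $\be_i$ positive and those in $X$ standing on the left. Hence $V^*[-\mu]\subseteq\sum_{\al\in X}x_\al V^*$ whenever $(\mu,\xi)$ is not maximal. The annihilator of this sum is $V^X$. For the last claims, take $\xi$ strictly dominant or strictly antidominant and use (2).

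(4) Change the signs of the roots in the circuit so that the relation has positive coefficients, and call the resulting set $X$. By adding multiples of the relation, we can write each element of $\ZZ\Psi$ as a sum of elements of $X$. Now apply (2).
\end{proof}

\begin{lemma}\label{shadow}
Let $N=\bigoplus_{j\geq0}N_j$ be a finite-dimensional graded space. Let $y_1,\dots,y_u$ be commuting operators of degree $-1$ whose common kernel lies in $N_0$, and let $j\geq1$.

$(1)$ $j\dim N_j\leq(u+j-1)\dim N_{j-1}$.

$(2)$ Let $u=2k+2$ with $k\geq1$. Split the operators into $k+1$ pairs, and let $K_i$ be the common kernel of the $i$-th pair on $N_j$. Then
$$\frac1{k+1}\sum_i\dim K_i\leq\frac{2k}{\min\{j,3\}}\dim N_{j-1}.$$
\end{lemma}

\begin{proof}
The dual $N^*$ is a graded $F[y_1,\dots,y_u]$-module generated by $N_0^*$. Fix a basis $f_1,f_2,\dots$ of $N_0^*$, and order the terms $y^cf_a$ of each degree lexicographically in $(a,c)$. Call a term {\it standard} if its value in $N^*$ is not a linear combination of the values of smaller terms. The set $S_j$ of standard terms of degree $j$ gives a basis of $N_j^*$, and a divisor of a standard term is standard. Write $1_l$ for the $l$-th unit vector. For every function $\phi\geq0$ of the exponent vector we get
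\begin{equation}\label{count}
j\sum_{S_j}\phi(c)=\sum_{S_j}\sum_l c_l\,\phi(c)\leq\sum_{S_{j-1}}\sum_l(c_l+1)\,\phi(c+1_l).
\end{equation}
The choice $\phi=1$ gives (1).

For (2), let $\phi(c)$ be the number of pairs that do not occur in $y^c$. The space $K_i^*$ is spanned by the terms in $S_j$ in which the $i$-th pair does not occur, so $\sum_i\dim K_i\leq\sum_{S_j}\phi(c)$. For a term of degree $j-1$ with $\phi(c)=a$, the inner sum on the right of \eqref{count} equals
$$\bigl(j-1+2(k+1-a)\bigr)a+2a(a-1)=a(j+2k-1).$$
If $j=1$ then $a=k+1$, and (2) follows. If $j\geq2$ then $a\leq k$. It remains to note that $k(j+2k-1)/(j(k+1))$ is at most $k$ for $j=2$, and at most $2k/3$ for $j\geq3$.
\end{proof}

We also use the following elementary fact, a case of Dirac's theorem on Hamiltonian cycles.

\smallskip
$(*)$ {\it If finitely many objects are coloured, and no colour is used for more than half of them, then they can be placed on a circle so that neighbours have different colours.}

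\section{Eigenvalue multiplicities: a proof of Theorem \ref{main}}

In \S\S4.1--4.3 we assume that $p$ is not small and that $V=V_\om$ is non-trivial and $p$-restricted.

\subsection{A uniform bound}

\begin{propo}\label{unif}
If $\Phi$ has an active circuit, then $V$ is $(n+1)$-balanced. This is the case if $s$ is regular or $G$ is exceptional.
\end{propo}

\begin{proof}
The first claim follows from Lemma \ref{ker}(1),(3),(4). If $s$ is regular, then $\Pi$ together with the highest root $\theta=\sum a_i\al_i$ is an active circuit.

Let $G$ be exceptional. The inactive roots form a proper closed subsystem. By the Borel--de Siebenthal theorem \cite[\S13.2]{MT}, after conjugating $s$ we may assume that this subsystem is contained in the one with base $\Pi\setminus\{\al_k\}$, where $a_k=1$, or in the one with base $(\Pi\setminus\{\al_k\})\cup\{-\theta\}$, where $a_k$ is prime. Hence a root $\sum c_i\al_i$ is active whenever $c_k=1$ or $0<c_k<a_k$.

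View the Dynkin diagram as a tree rooted at $k$, and let $\be_i$ be the sum of the simple roots on the path from $k$ to $i$. Then $\be_1,\dots,\be_n$ are active roots and form a basis of $R$. In this basis, $\gamma=\sum c_i\al_i$ has $i$-th coordinate $c_i-\sum_jc_j$, where $j$ runs over the children of $i$. For each possible $k$, Table 1 gives an active root $\gamma$ for which all these coordinates are non-zero. Then $\{\be_1,\dots,\be_n,\gamma\}$ is an active circuit.
\end{proof}

\subsection{Groups of type $A_n$}

\begin{propo}\label{typeA}
If $G=A_n$, then $V$ is $(n+1)$-balanced.
\end{propo}

\begin{proof}
Let $N=n+1$ and $s=\diag(t_1,\dots,t_N)$. Let $t$ be a most frequent entry, occurring $a$ times, and put $b=N-a\geq1$. If $a\leq b$, then by $(*)$ we may assume that $\al_1,\dots,\al_n,\theta$ are active, and Proposition \ref{unif} applies.

Let $a>b$. Choose $i$ with $\langle\om,\al_i^\vee\rangle\neq0$, and an interval $\{j+1,\dots,j+2b\}\subseteq\{1,\dots,N\}$ containing $i$ and $i+1$. Order the entries of $s$ so that those different from $t$ stand in positions $j+1,j+3,\dots,j+2b-1$. Let $X$ consist of the $N$ active roots
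$$\al_{j+1},\dots,\al_{j+2b-1},\quad \ep_{j+2b}-\ep_{j+1},\quad \ep_l-\ep_{j+1}\ (l\leq j),\quad \ep_{j+1}-\ep_l\ (l>j+2b).$$
The corresponding root vectors generate the Lie algebra of trace zero matrices whose first $j$ columns and last $N-j-2b$ rows vanish. This algebra is normalized by the upper triangular Borel subgroup, which therefore stabilizes $V^X$.

If $V^X\neq0$, it follows that $V^X$ contains a highest weight vector $v$. Then $x_{-\al_i}v=0$, contrary to $x_{\al_i}x_{-\al_i}v=\langle\om,\al_i^\vee\rangle v\neq0$. So $V^X=0$, and Lemma \ref{ker}(1) applies.
\end{proof}

\subsection{Groups of types $B_n$, $C_n$ and $D_n$}

Put $t_i=\ep_i(s)$. For $J\subseteq\{1,\dots,n\}$ let $\Phi_J$ be the set of roots in the span of the $\ep_i$, $i\in J$.

\begin{lemma}\label{cases}
After applying an automorphism of $G$ when $G=D_4$, one of the following holds.

{\rm(a)} $\Phi$ has an active circuit.

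{\rm(b)} There are $t\in\{1,-1\}$ and a proper subset $J$ with $|J|\geq2$ such that $\Phi_J$ has an active circuit, and $t_i=t$ for all $i\notin J$ and for some, but not all, $i\in J$. The eigenvalue $t$ has multiplicity $2n+1-|J|$ on $E$.

{\rm(c)} $G=B_n$ and $t_1=\cdots=t_n=-1$.
\end{lemma}

\begin{proof}
We are free to permute and invert the $t_i$, as this amounts to an automorphism of $\Phi$. Suppose that $t_u\neq t_{u+1}$ for all $u<l$, and that $\gamma=\ep_1+\ep_i$ and $\delta=\ep_j+\ep_l$ are active roots for some $1\leq i\leq j\leq l$. In type $B_n$ we require $i=1$ and read $2\ep_u$ as $\ep_u$. The vector $(\ep_1+\ep_i)-(\ep_j+\ep_l)$ is a combination of $\ep_1-\ep_2,\dots,\ep_{l-1}-\ep_l$ with positive coefficients. So these $l-1$ roots, together with $\gamma$ and $\delta$, form an active circuit of $\Phi_{\{1,\dots,l\}}$. We now choose the sequence $t_1,\dots,t_l$. Unless stated otherwise, $j=l-1$, and $i=2$ in types $C_n$ and $D_n$.

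Give $t_u$ the colour $\{t_u,t_u^{-1}\}$. Let $\{t,t^{-1}\}$ be a most frequent colour, occurring $a$ times, and let $v_1,\dots,v_b$ be the other terms, so that $b=n-a$.

(i) Let $a\leq b$. Use $(*)$, and read the circle starting from a term different from $1$. This gives (a).

(ii) Let $a>b\geq1$, and suppose that $t^2=1$ or $a=b+1$. Take the sequence $t,v_1,t,\dots,v_b,t$, omitting the first term if $G=B_n$ and $t=1$. If its length is $n$ we get (a), and otherwise we get (b).

(iii) Let $b\geq1$, $a\geq b+2$ and $t^2\neq1$. Take $a-b+1$ alternating terms $t,t^{-1},t,\dots$, followed by $v_1,t,v_2,\dots,t,v_b$. With $i=3$ in types $C_n$ and $D_n$, this gives (a).

(iv) Let $b=0$. If $t^2=1$ then (c) holds, as $s$ is not central. Otherwise take $t,t^{-1},t,\dots$, with $(i,j)=(1,n)$ for $B_n$ and $C_n$, and $(i,j)=(3,n-2)$ for $D_n$, $n\geq5$. This gives (a). For $D_4$ the inactive roots form a subsystem of type $A_3$, and an automorphism carries it to $\Phi_{\{2,3,4\}}$. Then $t_2=t_3=t_4=\pm1$, and we are in case (ii).
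\end{proof}

Let $z\in\frac12\ZZ$ be the $\ep_1$-coordinate of $\om$. It is the largest absolute value of a coordinate of a weight of $V$.

\begin{propo}\label{caseb}
In case {\rm(b)}, $V$ is $(n+1)$-balanced if $\om\neq\om_1$. The module $V_{\om_1}$ is $r$-balanced, where $r=2n+1-|J|>n+1$.
\end{propo}

\begin{proof}
We may assume that $J=\{k+1,\dots,n\}$, where $k\geq1$. Choose $a,b\in J$ with $t_a\neq t=t_b$, and put $\zeta=t_at\neq1$ and $K=V^{\Phi_J}$. By Lemma \ref{ker}(1),(4), $d_V(e)$ is at most $d_K(e)$ plus a sum of $n-k+1$ terms $d_V(e\al(s))$, where $\al$ runs over a fixed set of active roots. For $\om\neq\om_1$ it therefore suffices to prove one of the inequalities
\begin{equation}\label{goal}
d_K(e)\leq\tfrac k2\bigl(d_V(e\zeta)+d_V(e\zeta^{-1})\bigr),\qquad d_K(e)\leq k\,d_V(e\zeta)
\end{equation}
for all $e$.

For $i\in J$, every root is a sum of roots of $\Phi_J$ and roots with positive $\ep_i$-coordinate. The same holds with ``negative'' in place of ``positive''. As $V^\Phi=0$, Lemma \ref{ker}(2) shows that
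\begin{equation}\label{inside}
|\mu_i|<z\qquad\text{for all $i\in J$ and all weights $\mu=\textstyle\sum\mu_u\ep_u$ of $K$.}
\end{equation}

{\it Case $z\geq2$.} For $0\leq j\leq2z$ let $V(j)$ be the sum of the weight spaces with $\mu_a=z-j$, and put $K(j)=K\cap V(j)$. Let $I=\{1,\dots,k,b\}$. Consider the $k+1$ pairs of operators $x_{\ep_a\pm\ep_i}$, $i\in I$. They map $V(j)$ to $V(j-1)$ and multiply eigenvalues of $s$ by $\zeta$.

Let $Y\subseteq\Phi_J$ be the set of the remaining roots with positive $\ep_a$-coordinate. Our operators commute with the $x_\al$, $\al\in Y$, so they preserve $V^Y$. They commute with each other on $V^Y$, because the only non-zero commutators are multiples of $x_{2\ep_a}$ in type $C_n$, and there $2\ep_a\in Y$. By Lemma \ref{ker}(3), their common kernel on $V^Y$ is $V(0)$.

Fix $e$ and $j\geq1$, and apply Lemma \ref{shadow}(2) with $N_u$ the $e\zeta^{j-u}$-eigenspace of $s$ on $V^Y\cap V(u)$. For $i\leq k$ the root $\ep_i-\ep_b$ is inactive. A representative of its reflection therefore commutes with $s$, preserves $N_j$ and interchanges the pairs indexed by $i$ and $b$. So all pairs have kernels of the same dimension on $N_j$. The kernel of the pair indexed by $b$ contains the $e$-eigenspace on $K(j)$. Thus
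$$\min\{j,3\}\,d_{K(j)}(e)\leq2k\,d_{V(j-1)}(e\zeta).$$
Replacing $\ep_a$ by $-\ep_a$, we get for $j\leq2z-1$
$$\min\{2z-j,3\}\,d_{K(j)}(e)\leq2k\,d_{V(j+1)}(e\zeta^{-1}).$$
By \eqref{inside} only $1\leq j\leq2z-1$ contributes to $K$, and then the two minima add up to at least $4$. Adding the inequalities and summing over $j$ gives the first inequality of \eqref{goal}.

{\it Case $z\in\{\frac12,\frac32\}$.} By \eqref{inside}, a weight $\mu$ of $K$ has $\mu_a,\mu_b=\pm\frac12$. So $\langle\mu,\al^\vee\rangle=1$ for some $\al\in\Phi_J$. This is impossible, as $[x_\al,x_{-\al}]$ kills $K$. Hence $K=0$.

{\it Case $z=1$, $\om\neq\om_1$.} By \eqref{inside}, a weight $\mu$ of $K$ has its non-zero coordinates among the first $k$, and they equal $\pm1$. We claim that
\begin{equation}\label{local}
2\dim K[\mu]\leq\sum_{i\leq k}\bigl(m(\mu+\ep_a+\ep_i)+m(\mu+\ep_a-\ep_i)\bigr).
\end{equation}
Summed over the $\mu$ with $\mu(s)=e$, this gives the second inequality of \eqref{goal}.

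If $\mu_i\neq0$, then $\mu+\ep_a-\mu_i\ep_i$ is $W$-conjugate to $\mu$. This proves \eqref{local} when $\mu$ has at least two non-zero coordinates. In the remaining cases we may assume by symmetry that $\mu=0$ or $\mu=\ep_1$. Since $\mu\neq\om$ and $\al_{k+1},\dots,\al_n\in\Phi_J$, the equality $V^\Pi=V[\om]$ gives
\begin{equation}\label{simple}
\dim K[\mu]\leq\sum_{i\leq k}m(\mu+\al_i).
\end{equation}
Here $\mu+\al_i$ is $W$-conjugate to both of $\mu+\ep_a\pm\ep_i$, except when $\mu=\ep_1$ and $i=1$. In that case $m(\mu+\al_1)=0$, because $z=1$. So \eqref{local} holds.

Finally, let $\om=\om_1$. Then \eqref{simple} still holds for $\mu=0$ and gives $K[0]=0$. By \eqref{inside}, $\dim K\leq2k$ and $s$ acts on $K$ as the scalar $t$. As $t\zeta=t_a$ is an eigenvalue on $V$, we have $d_K(e)\leq2k\,d_V(e\zeta)$. So $V$ is $r$-balanced with $r=(n-k+1)+2k$.
\end{proof}

\begin{propo}\label{casec}
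In case {\rm(c)}, $V$ is $(n+1)$-balanced if $\om\neq\om_1$. The module $V_{\om_1}$ is $2n$-balanced, and $-1$ has multiplicity $2n$ on it.
\end{propo}

\begin{proof}
All roots take the values $\pm1$ at $s$, so $s$ has exactly two eigenvalues on $V$, and they differ in sign. Let $m\geq m'$ be their multiplicities. Then $V$ is $(m/m')$-balanced.

If $z\notin\ZZ$, the reflection in $\ep_1$ changes the sign of $\mu(s)$ for every weight $\mu$, so $m=m'$. If $z=1$, then $V=\Lambda^iE$ with $1\leq i\leq n$, since these modules are irreducible for $p\neq2$ \cite[II.8.21]{Ja}. Here $m/m'=(2n-i+1)/i$, which equals $2n$ for $i=1$ and is less than $n$ for $i\geq2$.

Let $z\geq2$ be an integer. Then $V$ is a module for $SO(E)$, in which $s$ is the negative of a reflection. Choose $x\in F^\times$ of order greater than $z$. The element $g=\diag(x,1,\dots,1,x^{-1})$ is a product of two reflections, hence of two conjugates of $s$. It fixes the intersection of the larger eigenspaces of these two involutions, which has dimension at least $m-m'$.

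Let $V(j)$ be the sum of the weight spaces with $\mu_1=z-j$. The fixed space of $g$ is $V(z)$, so $\dim V(z)\geq m-m'$. The $2n-1$ root vectors with positive $\ep_1$-coordinate commute, and their common kernel is $V(0)$. Lemma \ref{shadow}(1) gives
$$\dim V(z)\leq\frac{2n-2+z}{z}\dim V(z-1)\leq n\dim V(z-1).$$
As $\dim V(z+1)=\dim V(z-1)$, we get $m+m'=\dim V\geq(1+2/n)(m-m')$. This says that $m\leq(n+1)m'$.
\end{proof}

\subsection{Small characteristics and tensor-decomposable modules}

\begin{lemma}\label{short}
Let $p$ be small, $(G,p)\neq(G_2,2)$, and let $V$ be a non-trivial short module. If $G=B_n$, then $V$ is $2$-balanced. In the other cases $V$ is $(n+1)$-balanced, unless $G=C_n$, $V=E$ and the eigenvalue $1$ has multiplicity $r>n+1$, in which case $V$ is $r$-balanced.
\end{lemma}

\begin{proof}
For $B_n$, $V$ is the spin module, with weights $\frac12(\pm\ep_1\pm\cdots\pm\ep_n)$ of multiplicity $1$. Some $\ep_i$ is active, and for each weight $\mu$ one of $\mu\pm\ep_i$ is a weight. So $V$ is $2$-balanced.

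For $G=C_n$, $F_4$, $G_2$, the short root subgroups generate a subgroup $H\supset T$ of type $D_n$, $D_4$, $A_2$, respectively, where $D_3=A_3$. The element $s$ is not central in $H$, since the short roots generate $R$. By Theorem \ref{known}(4), $V$ is irreducible for $H$. If $\om=\sum b_i\om_i$, its highest weight for $H$ has coordinates
\begin{equation}\label{labels}
(b_1,\dots,b_{n-1},b_{n-1}),\qquad(b_3,b_4,b_3,b_3),\qquad(b_1,b_1),
\end{equation}
respectively. This weight is $p$-restricted, and it belongs to a natural module of $H$ only if $G=C_n$ and $V=E$. As $p$ is not small for $H$, the results of \S\S4.1--4.3 apply to the simply connected cover of $H$.
\end{proof}

\begin{lemma}\label{g2}
Let $G=G_2$, $p=2$, and let $V$ be non-trivial, irreducible and $2$-restricted. Then $V$ is $3$-balanced. If $s$ is regular, then $m_s(V)\leq2m'_s(V)$.
\end{lemma}

\begin{proof}
The Steinberg module has character $\prod_{\al>0}(e^{\al/2}+e^{-\al/2})$. Some $\al$ is active, so this module is $2$-balanced, by the argument for tensor products in Lemma \ref{bal}.

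The other two modules have dimensions $6$ and $14$ \cite{Lu}. The weights of the first are the short roots $\pm\be_1,\pm\be_2,\pm\be_3$, where $\be_1+\be_2+\be_3=0$. The second is $L(G)$. If all $\be_i(s)$ are equal, their value is a primitive cube root of unity $\zeta$. The multiplicities of $1,\zeta,\zeta^{-1}$ are then $0,3,3$ or $8,3,3$, and we take $w_i=3/2$ for both $\zeta$ and $\zeta^{-1}$.

Otherwise, as $p=2$, we may assume that $1,\be_1(s),\be_2(s)$ are distinct. Then $X=\{\be_1,-\be_2,\be_2-\be_1\}$ consists of active roots with sum $0$. Every non-zero weight $\mu$ has negative inner product with some $\al\in X$, so $\mu+\al$ is a weight of $L(G)$. If $\mu$ is short, $\al$ can be chosen with $\mu+\al$ short: take $\al=\be_1$ for $\mu=\be_2,\be_3$; $\al=-\be_2$ for $\mu=-\be_1,-\be_3$; and $\al=\be_2-\be_1$ for $\mu=\be_1,-\be_2$. Also $m(0)=2\leq3$ on $L(G)$. So $m(\mu)\leq\sum_{\al\in X}m(\mu+\al)$ for all $\mu$, in both modules.

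If $s$ is regular, the eigenvalue $1$ has multiplicity at most $2$ on these two modules. Any other eigenvalue differs from its inverse and has the same multiplicity as its inverse. The last claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{known}(1),(4), $V$ is a tensor product of Frobenius twists of modules treated above, or of pull-backs of such modules from $G^*$. The isogeny $G\to G^*$ is bijective, so the image of $s$ is non-central. For $p=2$, the pull-back of the natural module of $C_n$ is the natural module of $B_n$.

If one of the factors is $(n+1)$-balanced, then so is $V$, by Lemma \ref{bal}. Otherwise every factor is a twist of the natural module $E$, on which $1$ or $-1$ has multiplicity $r>n+1$, and $E$ is $r$-balanced. (For $D_4$, the automorphism in Lemma \ref{cases} depends only on $s$, so $E$ is the same for all factors.) Then $V$ is $r$-balanced. In this case $r\geq4$, so $t_i=t_j$ for some $i\neq j$, and $s$ is not regular.
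\end{proof}

\begin{examp}\label{ex}
(1) Let $p>0$. The following construction is a variant of \cite[Example 4.36]{Z}. Let $U$ be a non-trivial $p$-restricted irreducible module. For large $i$ there is a regular $s\in T(\mathbb F_{p^i})$ at which distinct weights of $U\otimes U^*$ take distinct values. Let $V$ be the tensor product of $U$ and the $i$-th Frobenius twist of $U^*$. Then $V$ is irreducible, and the eigenvalue multiplicities of $s$ on $V$ are the weight multiplicities of $U\otimes U^*$. For $U=V_{\om_1}$, the pair $(m_s(V),m'_s(V))$ is
\begin{itemize}
\item $(n+1,1)$ for $A_n$;
\item $(2n+1,2)$ for $B_n$ with $p>2$;
\item $(2n,2)$ for $C_n$ and $D_n$, and for $B_n$ with $p=2$;
\item $(6,2)$ for $G_2$ with $p=2$.
\end{itemize}

(2) If $L(G)$ is irreducible, an element of $T$ in general position gives the pair $(n,1)$. This applies when $p=0$, and to the exceptional groups apart from $(E_6,3)$, $(E_7,2)$, $(F_4,2)$ and $(G_2,3)$.

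(3) For $G_2$ with $p=3$, let $\be_1(s)=-1$ and let $\be_2(s)$ be in general position. This gives $(2,1)$ on $V_{\om_1}$. For $A_1$ with $p=0$, the element with $\al_1(s)=-1$ gives $(2,1)$ on $V_{2\om_1}$. Both elements are regular.

(4) For $B_n$, $C_n$ and $D_n$, an element with eigenvalues $x,x^{-1},1,\dots,1$ on $E$, where $x^2\neq1$, gives $(r,1)$ with $r=\dim E-2$. So the exceptions in Theorem \ref{main} are needed.

(5) For $G_2$ with $p=0$, an element with centralizer $A_2$ gives $(8,3)$ on $L(G)$. So the bound $m_s(V)\leq n\,m'_s(V)$ for restricted modules does not extend to non-regular elements.
\end{examp}

\section{Regular elements: a proof of Theorem \ref{reg}}

In this section $s$ is regular. In the two lemmas $p$ is not small, and $V=V_\om$ is non-trivial and $p$-restricted.

\begin{lemma}\label{avg}
The module $V$ is $n$-balanced, unless $G=A_n$ and $\om$ is a multiple of $\om_1$ or $\om_n$, or $G=B_n$ and $\om$ is a multiple of $\om_1$. In the last case $V$ is $(n+\frac12)$-balanced.
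\end{lemma}

\begin{proof}
It suffices to find $w:\Phi\to\mathbb R_{\geq0}$, constant on $W$-orbits and with the required sum, such that
\begin{equation}\label{weights}
m(\mu)\leq\sum_{\al\in\Phi}w(\al)\,m(\mu+\al)\qquad\text{for all }\mu.
\end{equation}
If $\mu\notin W\om$, then $m(\mu)\leq\sum_{\al\in\Pi'}m(\mu+\al)$ for every base $\Pi'$, by Lemma \ref{ker}. The number of roots of a given length is $h$ times the number of simple roots of that length. Averaging over the bases, we get \eqref{weights} for these $\mu$ with $w=1/h$, a function with sum $n$.

It remains to consider $\mu=\om$. By Theorem \ref{known}(3), $\om-\al$ is a weight for every root $\al$ with $(\om,\al)>0$. By inspection of the root systems there are at least $h$ such roots, except in the following cases, where there are $h-1$: the cases in the statement; $\om=k\om_1$ for $C_n$, where we now allow $C_2$; and $\om=k\om_1$ or $k\om_2$ for $G_2$.

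Let $G=B_n$ and $\om=k\om_1$. Increase $w$ by $1/(4n(n-1))$ on each long root. This adds $\frac12$ to the sum of $w$, and at least $1/(2n)=1/h$ to the right side of \eqref{weights} at $\mu=\om$.

Let $G=C_n$ or $G_2$ and $\om=k\om_1$. The short roots form a root system of type $D_n$ or $A_2$; let $X$ be its base of positive roots. Every root $\al$ with $(\om,\al)>0$ is a sum of elements of $X$, so $V^X=V[\om]$. Averaging over the conjugates of $X$ gives \eqref{weights} for $\mu\notin W\om$, with $w=0$ on long roots and $w=1/(2n-2)$ or $1/3$, respectively, on short roots. The sum of $w$ is $n$. There are $2n-2$ or $3$ short roots with $(\om,\al)>0$, so \eqref{weights} also holds at $\om$.

Let $G=G_2$ and $\om=k\om_2=k\theta$. It suffices to show that $m(\om-\theta)\geq2$. The space $\bigoplus_iV[\om-\theta+i\al_1]$ is a module for the subgroup $SL_2$ with root $\al_1$. Its weights are at most $6$ and include $2$, by Theorem \ref{known}(3). As $p\neq2,3$, a composition factor with the weight $2$ also has the weight $0$. Moreover, for a highest weight vector $v$ the vector $x_{-\theta}v$ spans a trivial submodule; it is non-zero because $\langle\om,\theta^\vee\rangle=2k\neq0$ in $F$. So $m(\om-\theta)\geq2$.
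\end{proof}

\begin{lemma}\label{sym}
Let $G=A_n$ or $B_n$, $n\geq2$, and $\om=k\om_1$. Then $m_s(V)\leq n\,m'_s(V)$.
\end{lemma}

\begin{proof}
Let $d_V(e)=m_s(V)$. Summing the inequality
\begin{equation}\label{base}
m(\mu)\leq\delta_{\mu,\om}+\sum_{\al\in\Pi}m(\mu+\al)
\end{equation}
over all $\mu$ with $\mu(s)=e$ proves the lemma if $\om(s)\neq e$, or if one of the summed inequalities is strict. Since we may conjugate $s$, we can assume that every weight in $W\om$ takes the value $e$. Then $\al(s)^k=1$ for each long root $\al$, and so $k\geq2$. For any two long roots $\al,\be$, the map $(a,b)\mapsto\al(s)^a\be(s)^b$ on $(\ZZ/k)^2$ has at most $k$ values. Hence there is $(a,b)\neq(0,0)$ with $0\leq a,b<k$ and $\al(s)^a\be(s)^b=1$.

Let $G\neq B_2$, and take $\al=\ep_2-\ep_1$, $\be=\ep_3-\ep_1$. Replacing $(a,b)$ by $(k-a,k-b)$ if necessary, we have $a+b\leq k$. Then $\mu=(k-a-b)\ep_1+a\ep_2+b\ep_3$ satisfies $\mu(s)=e$ and has at least two positive coordinates. After permuting the indices we may assume that $a,b>0$. The weights $\mu$, $\mu+\al_1$, $\mu+\al_2$ occur in $V$, by Theorem \ref{known}(3). They have multiplicity $1$, since this holds in the $k$-th symmetric power of $V_{\om_1}$. So \eqref{base} is strict at $\mu$.

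Let $G=B_2$, and take $\al,\be=\ep_1\pm\ep_2$. Let $L_j$ be the irreducible $SL_2$-module of dimension $j+1$, where $0\leq j\leq k$; here $k<p$ if $p>0$. By the branching rule from $SO_5$ to $SO_4$, the composition factors of $V$ for the long root subgroup $A_1A_1$ are among the $L_j\otimes L_j$. Each occurs at most once, and $j=k$ occurs. Let $\gamma\in\{\al,\be\}$. In each non-trivial factor we have $m(\mu)\leq m(\mu+\gamma)+m(\mu-\gamma)$, with strict inequality at the interior points of the $\gamma$-strings. The weight $\om-a\al-b\be$ of $L_k\otimes L_k$ takes the value $e$ and is such an interior point for a suitable $\gamma$. This compensates for the trivial factor, so $d_V(e)\leq d_V(e\gamma(s))+d_V(e\gamma(s)^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
If $p$ is not small, the bounds follow from Proposition \ref{unif} and Lemmas \ref{avg}, \ref{sym}, together with Theorem \ref{known}(1), Lemma \ref{bal} and duality. For $(G_2,2)$ use Lemma \ref{g2} in place of these.

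In the other small cases every non-trivial short module is $n$-balanced. For $B_n$ this is Lemma \ref{short}. Otherwise $s$ is regular in $H$, and no non-zero weight in \eqref{labels} is an exception in Lemma \ref{avg}. The isogeny $G\to G^*$ preserves regularity, so every non-trivial irreducible module is $n$-balanced.

The statement that $c$ is attained follows from Example \ref{ex}(1)--(3).
\end{proof}

For $B_n$ and $\om=2\om_1$, Table 1 of \cite{Z} lists a zero weight multiplicity $n+1$, which would contradict Lemma \ref{sym}. That number is the zero weight multiplicity of $S^2E$, which has a trivial composition factor.

\section{Almost cyclic elements in groups of type $A_n$}

Let $V=V(q,d)$, $k$ and $M$ be as in Theorem \ref{exact}. We view weights of $V$ as integer vectors with coordinate sum $d$, and elements of $R$ as integer vectors with coordinate sum $0$. The support of a weight of $V$ has size at least $k$. Since $d\leq Nq/2$, we have $N\geq2k-1$, and $N\geq2k$ if $q$ divides $d$.

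\begin{lemma}\label{upper}
If $s$ is regular and almost cyclic on $V$, then $m_s(V)\leq\max\{2,M\}$.
\end{lemma}

\begin{proof}
Let $\mu^1,\dots,\mu^m$ be all the weights with value $e$, and suppose that $m\geq3$.

We first show that their supports are disjoint. Let $\mu,\nu$ be two of them with $\mu_i,\nu_i>0$. If $\mu_j,\nu_j<q$ for some $j\neq i$, then $\mu+\ep_j-\ep_i$ and $\nu+\ep_j-\ep_i$ are weights with the same value, and this value is not $e$. This is impossible (compare \cite[Lemma 3.15]{Z}). So $\max\{\mu_j,\nu_j\}=q$ for all $j\neq i$. If the supports met in a second index, this would hold for all $j$ and give $2d>Nq$. Hence $\{\mu_j,\nu_j\}=\{0,q\}$ for $j\neq i$, and $\mu_i+\nu_i\leq q$. As $\mu_i\equiv d\equiv\nu_i\pmod q$, we get $0<\mu_i=\nu_i<q$ and $N=2k-1$. But then any two weights have intersecting supports, and the above shows that $\mu$ determines $\nu$. This contradicts $m\geq3$.

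Next, for $g\geq2$ at most two of the $\mu^a$ are divisible by $g$. Suppose that $\mu^a=g\xi^a$ for $a=1,2,3$. The $3(g-1)$ vectors $j\xi^a+(g-j)\xi^b$, with $a<b$ and $0<j<g$, are distinct weights of $V$, and none of them is among $\mu^1,\dots,\mu^m$. Their values lie in the set of $e\zeta$ with $\zeta^g=1\neq\zeta$, which has at most $g-1$ elements. So $s$ is not almost cyclic, a contradiction.

Disjointness gives $m\leq N/k$, which settles case (3). In case (1), a weight with support of size $k$ is divisible by $q$, so $N\geq2k+(m-2)(k+1)$. In case (2) we have $k=2$, and $q=p-1$ is even. A weight with support of size $2$ has non-zero entries $q,q-2$ or $q-1,q-1$, so it is divisible by $2$ or by $q-1$. At most four of the $\mu^a$ are of this kind, whence $N\geq3m-4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
It remains to construct elements. Let $L\subseteq R$ be a subgroup containing no root, such that the torsion subgroup of $R/L$ is cyclic, of order prime to $p$ if $p>0$. Choose a character of $R/L$ which is faithful on the torsion subgroup and in general position on a free complement. It is given by a regular element $s\in T$, and two weights of $V$ have the same value at $s$ exactly when their difference lies in $L$.

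Suppose that $M<2$. Then $N=2k-1$ and $q$ does not divide $d$. Take $L=q\ZZ\xi$, where $\xi=\ep_1+\cdots+\ep_{k-1}-\ep_{k+1}-\cdots-\ep_N$. The torsion subgroup is cyclic of order $q$. The only distinct weights congruent modulo $L$ are $(q,\dots,q,c,0,\dots,0)$ and $(0,\dots,0,c,q,\dots,q)$, where $c=d-(k-1)q$. So $s$ is almost cyclic and $m_s(V)=2$.

Suppose that $M\geq2$. We shall choose weights $\mu^1,\dots,\mu^M$ with disjoint supports, and let $L$ be generated by their differences. An element of $L$ has the form $\sum c_a\mu^a$ with integers $c_a$ of sum $0$, and its positive coordinates add up to $d\sum_{c_a>0}c_a$. So $L$ contains no root. If the difference $\nu-\nu'$ of two distinct weights lies in $L$, its positive coordinates add up to at most $d$. Hence $\nu-\nu'=\mu^a-\mu^b$ for some $a,b$, and this forces $\nu=\mu^a$ and $\nu'=\mu^b$. Thus an element $s$ as above is almost cyclic with $m_s(V)=M$.

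It remains to control the torsion. If $g_a$ is the greatest common divisor of the entries of $\mu^a$, then the torsion subgroup of $R/L$ is the kernel of the sum map
$$\bigoplus_a\,g_a^{-1}\ZZ/\ZZ\longrightarrow\mathbb Q/\ZZ.$$
We specify the $\mu^a$ by their non-zero entries, writing $q^{[j]}$ for $j$ entries equal to $q$. In each case the formula for $M$ shows that the supports fit into $N$ positions.

(1) Take $(q^{[k]})$ twice, and $(q^{[k-1]},q-1,1)$ for the other weights. The kernel is cyclic of order $q$.

(2) Take the first $M$ terms of the sequence
$$(q,q-2),\ (q,q-2),\ (q-1,q-1),\ (q-1,q-1),\ (q,q-3,1),\ (q,q-3,1),\ \dots$$
As $q-1=p-2$ is odd, the kernel is cyclic of order dividing $2(p-2)$.

(3) It suffices to find a weight with support of size $k$ and coprime entries. For $q=1$ any weight will do. Otherwise $q=p-1$ is even, $k\geq2$, and $d=kq-c$ with $0<c<q$. If $k\geq3$, take $(q^{[k-2]},q-1,q-c+1)$. If $k=2$, take $(d/2+u,d/2-u)$, where $u=\frac12$ for $d$ odd, $u=1$ for $d\equiv0\pmod4$, and $u=2$ for $d\equiv2\pmod4$. In the last case $c\equiv2\pmod4$, and $c\neq2$ since we are not in case (2). So the entries always lie between $1$ and $q$, and they are coprime.
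\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \cite[Theorem 1]{TZ21}, all non-zero weights of $V$ have multiplicity $1$. By \cite{TZ2}, either $V$ or its dual is some $V(q,d)$ with $q\leq d\leq Nq/2$, or $n=3$ and $V=V_{2\om_2}$. In the first case $m_s(V)=1$ if $d=1$, and otherwise $m_s(V)\leq(N+2)/2$ by Theorem \ref{exact}. In the second case $m_s(V)\leq3$ by Theorem \ref{reg}.
\end{proof}

\begin{center}
\small
Table 1: The roots $\gamma=\sum c_i\al_i$, written $c_1c_2\dots c_n$, used in Proposition \ref{unif}

\medskip
\begin{tabular}{|c|c|l|}
\hline
$G$&$\theta$&$k$: $\gamma$\\
\hline
$E_6$&122321&1, 6: 122321;\ \ 2: 112321;\ \ 3: 111221;\ \ 4: 112221;\ \ 5: 112211\\
$E_7$&2234321&1, 3: 1224321;\ \ 2: 1123321;\ \ 5: 1223221;\ \ 6: 1223211;\ \ 7: 1234321\\
$E_8$&23465432&1: 12354321;\ \ 2, 5, 7, 8: 22454321\\
$F_4$&2342&1, 2, 4: 1231\\
$G_2$&32&1, 2: 21\\
\hline
\end{tabular}
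\end{center}

\end{document}
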